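\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\rc}{r_{\angle}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Large corner-free sets via combinatorial degenerations and random lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A corner is a triple of points of the form
\[(g,h),\quad (g+d,h),\quad (g,h+d),\qquad d\neq 0.\]
We show that $\{1,\dots,N\}^2$ has a corner-free subset of density $\Omega(2^{-c\sqrt{\log_2N}})$ with $c=2\sqrt{\log_2(4/3)}=1.288\ldots$, which divides Green's constant $1.822\ldots$ by $\sqrt2$. The proof extracts a combinatorial degeneration from a random lattice and then slices it. It works in every finite abelian group. In $\Z_m^n\times\Z_m^n$ it gives density $\Omega_m(n^{-1/2}(\sqrt3/2)^n)$, so the base of the exponential lower bound for corner-free sets over $\F_2$ rises to $2\sqrt3=3.464\ldots$. As a consequence, for every prime $p\geq13$ the densest corner-free subsets of $\F_p^n\times\F_p^n$ are exponentially denser than every subset of $\F_p^n$ without three-term arithmetic progressions.
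\end{abstract}

\maketitle

\section{Introduction}

The corners problem is the simplest two-dimensional case of Szemer\'edi's theorem, and it is closely tied to the triangle removal lemma and to multiparty communication. Let $G$ be an abelian group. A \emph{corner} with difference $d\in G$ is a triple
\begin{equation}\label{eq:corner}
P_1=(g,h),\qquad P_2=(g+d,h),\qquad P_3=(g,h+d)
\end{equation}
of points of $G^2$. It is \emph{trivial} if $d=0$, and a set is \emph{corner-free} if it contains only trivial corners. For finite $G$, let $\rc(G)$ be the largest size of a corner-free subset of $G^2$. Let $\rc(N)$ be the corresponding quantity for $\{1,\dots,N\}^2\subseteq\Z^2$. Ajtai and Szemer\'edi \cite{AS} proved that $\rc(N)=o(N^2)$, and Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} obtained the bound\footnote{Constants implied by $O$ and $\Omega$ are absolute, except for dependencies shown in a subscript. We write $|x|$ for the Euclidean norm of $x\in\R^k$, and $\Z_m=\Z/m\Z$.} $\rc(N)\leq N^2\exp(-(\log N)^{\Omega(1)})$.

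The known lower bounds have the shape
\begin{equation}\label{eq:shape}
\rc(N)\geq N^2\,2^{-(c+o(1))\sqrt{\log_2N}}.
\end{equation}
If $S$ has no nontrivial three-term arithmetic progression, then $\{(g,h):g-h\in S\}$ is corner-free. Behrend's sets \cite{Behrend} therefore give $c=2\sqrt2$; see \cite{EHPS,ER} for recent improvements of these sets. Linial and Shraibman \cite{LS} were the first to do better than this reduction, reaching $c=2.402\ldots$. Green \cite{Green} then obtained $c=2\sqrt{2\log_2(4/3)}=1.822\ldots$, and Hunter \cite{Hunter} refined the lower order term. To our knowledge Green's constant has not been lowered since.

\begin{theorem}\label{thm:integers}
For $N\geq2$ we have
\[\rc(N)\geq\rc(\Z_N)=\Omega\left(N^2(\log N)^{1/4}\,2^{-c\sqrt{\log_2N}}\right),\quad\text{where } c=2\sqrt{\log_2(4/3)}<1.2885.\]
\end{theorem}

The proof is phrased in the language of Hametner and Solymosi \cite{HS} for solution-free sets. One does not try to avoid the forbidden pattern directly. One finds a larger set, a \emph{seed}, together with a function certifying that all copies of the pattern in it point the same way, and then passes to a level set of that function. Such certificates are combinatorial degenerations, a notion going back to Strassen \cite{Strassen}.

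\medskip

Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ} applied degenerations to corners in vector spaces. From small seeds they deduced $\rc(\F_2^n)\geq3.39^{n-o(n)}$ and $\rc(\F_3^n)\geq7^{n-o(n)}$. A later computer search \cite{FunSearch} raised the bases to $3.421$ and $7.280$. Our seeds come from geometry and exist in every dimension.

\begin{theorem}\label{thm:vector}
For all $m\geq2$ and $n\geq3$ we have
\[\rc(\Z_m^n)=\Omega_m\left(n^{-1/2}\Big(\frac{\sqrt3}{2}\,m^2\Big)^{n}\right).\]
In particular, $\rc(\F_2^n)=\Omega(3.464^n)$ and $\rc(\F_3^n)=\Omega(7.794^n)$.
\end{theorem}

For $G$ of odd order, let $r_3(G)$ be the largest size of a subset of $G$ without nontrivial three-term progressions. The reduction above says that $\rc(G)/|G|^2\geq r_3(G)/|G|$. The results of \cite{LS,Green} show that the best \emph{known} corner-free sets are denser than the best \emph{known} progression-free sets, but they leave open whether the two extremal densities really differ. We settle this in vector spaces of characteristic at least $13$, where Theorem \ref{thm:vector} exceeds the Ellenberg--Gijswijt upper bound for progressions.

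\begin{theorem}\label{thm:separation}
For every prime $p\geq13$ and every $n\geq3$,
\[\frac{\rc(\F_p^n)}{p^{2n}}=\Omega_p\left(1.002^n\cdot\frac{r_3(\F_p^n)}{p^n}\right).\]
\end{theorem}

Our certificate is the quadratic function used by Behrend and by Green. What changes is the set of digits. Green writes group elements as vectors in a cube and pays a factor $3/4$ per coordinate for additions without carries. We use a ball instead, for which the factor is $\sqrt3/2$. A ball does not tile space, but most of it is mapped injectively to the quotient by a random lattice of slightly larger covolume, and for corners this is enough. The use of balls as approximate fundamental domains is standard in lattice coding \cite{Zamir}. The choice of digits that minimize carries was studied in \cite{DSS}, and in higher dimensions in \cite{Shao}.

\medskip

We do not determine the order of $\rc(N)$. In particular, it remains open whether \eqref{eq:shape} holds for every $c>0$, and whether $\rc(\F_2^n)=4^{n-o(n)}$. We do show that no other choice of digit sets improves the factor $\sqrt3/2$ in our argument.

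\medskip

Section \ref{sec:degenerations} defines seeds and proves Theorem \ref{thm:main}, which turns carry-free regions into corner-free sets. Section \ref{sec:examples} treats the cube and the hexagon, and bounds the density of every carry-free region. In Section \ref{sec:lattices} we match this bound, up to a polynomial factor, with a random lattice. There we deduce Theorems \ref{thm:integers}, \ref{thm:vector} and \ref{thm:separation} and give two applications.

\section{Combinatorial degenerations and corner-free sets}\label{sec:degenerations}

From now on $G$ is a finite abelian group. We call $A\subseteq G^2$ a \emph{seed of width $K$} if there is a function $F:A\to\R$, with values in an interval of length $K$, such that
\begin{equation}\label{eq:certificate}
F(P_2)+F(P_3)-2F(P_1)\geq2\quad\text{for every nontrivial corner }(P_1,P_2,P_3)\in A^3.
\end{equation}
The left-hand side vanishes on trivial corners. Thus $(-2F,F,F)$ is a real-valued version of the certificates in \cite{CFTZ,HS}.

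\medskip

Let $\Lambda\subseteq\R^k$ be a lattice, always assumed to have full rank. A bounded Borel set $T\subseteq\R^k\times\R^k$ is \emph{carry-free} for $\Lambda$ if
\[T\subseteq\{(x,y)\in X\times Y:\ x+y\in Z\}\]
for some Borel sets $X,Y,Z\subseteq\R^k$, each of which meets every coset of $\Lambda$ in at most one point. The \emph{density} of $T$ is
\[\rho(T)=\frac{\vol(T)}{\covol(\Lambda)^2}.\]

\begin{theorem}\label{thm:main}
Let $\Gamma\subseteq\R^k$ be a lattice whose nonzero vectors have length at least $\delta>0$. Let $\pi:\Gamma\to G$ be a surjective homomorphism with kernel $\Lambda$. Suppose that $T$ is carry-free for $\Lambda$, and that the values of $|x-y|^2$ for $(x,y)\in T$ lie in an interval of length $W$. Then, for every integer $\ell\geq1$,
\[\rc(G^\ell)\geq\frac{\big(\rho(T)\,|G|^2\big)^\ell}{1+\ell W/\delta^2}.\]
\end{theorem}

The theorem separates the two losses in a construction of Behrend type. The factor $\rho(T)$ pays for carries, and the denominator pays for slicing. Note that $X$, $Y$ and $Z$ need not be convex and need not tile.

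\medskip

The first step is the slicing argument of \cite[Lemma 1]{HS}, adapted to corners.

\begin{lemma}\label{lem:slice}
If $A\subseteq G^2$ is a seed of width $K$, then $\rc(G^\ell)\geq|A|^\ell/(1+\ell K)$ for every integer $\ell\geq1$.
\end{lemma}

\begin{proof}
Regard $A^\ell$ as a subset of $G^\ell\times G^\ell$, and let $F_\ell:A^\ell\to\R$ be the sum of the values of $F$ on the $\ell$ coordinates. A nontrivial corner in $A^\ell$ is a corner in each coordinate, and a nontrivial one in at least one coordinate. Hence $F_\ell$ satisfies \eqref{eq:certificate}.

The range of $F_\ell$ is covered by $\lfloor\ell K\rfloor+1$ half-open intervals of length one. The preimage $S$ of one of them has at least $|A|^\ell/(1+\ell K)$ elements. Any $P_1,P_2,P_3\in S$ satisfy $F_\ell(P_2)+F_\ell(P_3)-2F_\ell(P_1)<2$, so $S$ is corner-free.
\end{proof}

The second step produces the seed. Any two points of a corner share one of the quantities $g$, $h$ and $g+h$. Unique lifts of these three quantities therefore suffice to lift the whole corner to $\R^k$.

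\begin{lemma}\label{lem:lift}
Under the hypotheses of Theorem \ref{thm:main}, there is a seed $A\subseteq G^2$ of width $W/\delta^2$ with $|A|\geq\rho(T)|G|^2$.
\end{lemma}

\begin{proof}
For $a,b\in\R^k$ put $S_{a,b}=T\cap\big((a+\Gamma)\times(b+\Gamma)\big)$. As $a$ and $b$ range over a fundamental domain of $\Gamma$, the average of $|S_{a,b}|$ is
\[\frac{\vol(T)}{\covol(\Gamma)^2}=\rho(T)|G|^2,\]
because $\covol(\Lambda)=|G|\covol(\Gamma)$. Fix $a,b$ for which $|S_{a,b}|$ is at least this average, and let
\[A=\{(\pi(x-a),\pi(y-b)):(x,y)\in S_{a,b}\}.\]

If $x,\tilde x\in X\cap(a+\Gamma)$ satisfy $\pi(x-a)=\pi(\tilde x-a)$, then $x-\tilde x\in\Lambda$ and so $x=\tilde x$. The same holds for $Y$. Consequently, every point $(g,h)\in A$ has a unique lift $(x,y)\in S_{a,b}$, in which $x$ depends only on $g$ and $y$ depends only on $h$. In particular $|A|=|S_{a,b}|$. Define
\[F(g,h)=|x-y|^2/\delta^2.\]
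The values of $F$ lie in an interval of length $W/\delta^2$.

Consider a corner \eqref{eq:corner} in $A$ with $d\neq0$. Its points have lifts of the form $(x,y)$, $(x',y)$ and $(x,y')$, where $\pi(x'-x)=d=\pi(y'-y)$. Hence
\[(x'+y)-(x+y')=(x'-x)-(y'-y)\in\Lambda.\]
Both $x'+y$ and $x+y'$ belong to $Z$, so they are equal. Thus $x'-x=y'-y=D$ for some $D\in\Gamma$, and $D\neq0$ since $\pi(D)=d$. By the parallelogram law,
\[F(P_2)+F(P_3)-2F(P_1)=\frac{|x-y+D|^2+|x-y-D|^2-2|x-y|^2}{\delta^2}=\frac{2|D|^2}{\delta^2}\geq2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:slice} to the seed given by Lemma \ref{lem:lift}.
\end{proof}

\section{Carry-free regions and examples}\label{sec:examples}

We first show that the density of a carry-free region decays exponentially with the dimension, however the lattice and the digits are chosen.

\begin{proposition}\label{prop:young}
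If $T$ is carry-free for a lattice $\Lambda\subseteq\R^k$, then $\rho(T)\leq(\sqrt3/2)^k$.
\end{proposition}

\begin{proof}
The sharp form of Young's inequality \cite{Beckner,BL} states that nonnegative functions $f_1,f_2,f_3\in L^{3/2}(\R^k)$ satisfy
\[\iint f_1(x)f_2(y)f_3(x+y)\,dx\,dy\leq\Big(\frac{\sqrt3}{2}\Big)^k\|f_1\|_{3/2}\|f_2\|_{3/2}\|f_3\|_{3/2}.\]
Apply it to the indicator functions of $X$, $Y$ and $Z$. Each of these sets has volume at most $\covol(\Lambda)$, so the product of the three norms is at most $\covol(\Lambda)^2$.
\end{proof}

The next two examples illustrate Theorem \ref{thm:main}. They are not needed for the main results.

\subsection{Green's construction as a seed}
Let $N=m^k$ and $\Gamma=\Z^k$, and let $\pi:\Z^k\to\Z_N$ send $x$ to $\sum_ix_im^{i-1}$. The first nonzero coordinate of a nonzero vector in $\Lambda=\ker\pi$ is divisible by $m$. The cube $Q=(-m/2,m/2)^k$ therefore meets each coset of $\Lambda$ at most once, and $T=\{(x,y)\in Q^2:x+y\in Q\}$ is carry-free of density $(3/4)^k$. With $\delta=1$ and $W=km^2$, Theorem \ref{thm:main} gives
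\[\rc(\Z_N)\geq\frac{(3/4)^kN^2}{1+kN^{2/k}}.\]
Taking $k$ close to $\sqrt{2\log_2N/\log_2(4/3)}$ recovers the constant of \cite{Green}.

\subsection{A planar seed that beats the square}
Let $\Lambda=\{(s,t)\in\Z^2:s\equiv t\pmod 3\}$, which has covolume $3$, and consider the hexagon
\[H=\{(s,t)\in\R^2:\ |s|,\ |t|,\ |s+t|<1\}.\]
The nonzero integer points of $H-H=2H$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$, and none of them lies in $\Lambda$. So $T=\{(x,y)\in H^2:x+y\in H\}$ is carry-free.

For $z=(s,t)\in H$ with $s,t\geq0$, the set $H\cap(z-H)$ is a rectangle with sides $2-s$ and $2-t$ from which two triangles of area $1/2$ have been cut. These $z$ form one of six triangles that are permuted by the linear symmetries of $H$. Hence
\[\vol(T)=6\int_0^1\int_0^{1-s}\big((2-s)(2-t)-1\big)\,dt\,ds=\frac{21}{4},\qquad\rho(T)=\frac7{12}>\Big(\frac34\Big)^2.\]
Taking $\Gamma=\frac1m\Lambda$ in Lemma \ref{lem:lift} gives a seed of density at least $7/12$ for $G=\Z_m^2$. Thus rounder digit sets already help in dimension two.

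\section{Random lattices and beyond}\label{sec:lattices}

We use Siegel's mean value theorem \cite{Siegel} in the following form. For $k\geq2$ and $V>0$, the space of lattices of covolume $V$ in $\R^k$ carries a unique $\mathrm{SL}_k(\R)$-invariant probability measure $\mu_V$. If $\Lambda$ has law $\mu_V$, then every ball $E\subseteq\R^k$, with any centre, satisfies
\begin{equation}\label{eq:siegel}
\mathbb E\,\big|(\Lambda\setminus\{0\})\cap E\big|=\frac{\vol(E)}{V}.
\end{equation}

\subsection{Digits from a ball}
Let $B$ be the closed unit ball in $\R^k$ and let $v=\vol(B)$. For nonzero $x,y\in\R^k$ write $t(x,y)=-\langle x,y\rangle/(|x||y|)$. We work with the pairs that lie close to the unit sphere and make an angle just above $120^\circ$, namely
\[T_0=\Big\{(x,y):\ 1-\frac1k\leq|x|,|y|\leq1,\quad\frac12\leq t(x,y)\leq\frac12+\frac1{4k}\Big\}.\]
The thinness of this region is responsible for the factor $(\log N)^{1/4}$ in Theorem \ref{thm:integers}, as in Elkin's refinement \cite{Elkin} of Behrend's bound.

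\begin{lemma}\label{lem:ball}
Let $k\geq3$. Every $(x,y)\in T_0$ satisfies $x+y\in B$ and
\[3-\frac6k\leq|x-y|^2\leq3+\frac1{2k}.\]
Moreover, $\vol(T_0)\geq v^2(3/4)^{k/2}/(96\sqrt k)$.
\end{lemma}

\begin{proof}
Write $t=t(x,y)$. Since $t\geq1/2$,
\[|x+y|^2=|x|^2+|y|^2-2t|x||y|\leq|x|^2+|y|^2-|x||y|\leq\max(|x|,|y|)^2\leq1.\]
Also $|x-y|^2=|x|^2+|y|^2+2t|x||y|$ lies between $3(1-1/k)^2\geq3-6/k$ and $3+1/(2k)$.

Now let $x$ and $y$ be independent and uniform in $B$. Then $|x|$, $|y|$ and $t$ are independent, and each norm is at least $1-1/k$ with probability $1-(1-1/k)^k\geq1/2$. The variable $t$ has density $(1-t^2)^{(k-3)/2}/I_k$ on $[-1,1]$, where $I_k$ is the normalizing integral. We have $I_3=2$, and for $k\geq4$ the bound $1-t^2\leq e^{-t^2}$ gives $I_k\leq\sqrt{2\pi/(k-3)}$. In both cases $I_k\leq6/\sqrt k$.

For $1/2\leq t\leq1/2+1/(4k)$ we have $1-t^2\geq\frac34(1-\frac1{2k})$. Bernoulli's inequality gives $(1-\frac1{2k})^{k/2}\geq\frac34$, and so
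\[(1-t^2)^{(k-3)/2}\geq\Big(\frac34\Big)^{(k-3)/2}\cdot\frac34\geq\Big(\frac34\Big)^{k/2}.\]
Altogether,
\[\frac{\vol(T_0)}{v^2}\geq\frac14\cdot\frac1{4k}\cdot\frac{\sqrt k}{6}\cdot\Big(\frac34\Big)^{k/2}.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:groups}
Let $k\geq3$, and let $G$ be a finite abelian group that can be generated by at most $k$ elements. Then
\[\rc(G)\geq\frac{2^{-16}}{\sqrt k}\cdot\frac{(\sqrt3/2)^k\,|G|^2}{1+7|G|^{2/k}/k}.\]
\end{theorem}

\begin{proof}
Put $V=16v$. Choose a lattice $\Gamma$ with law $\mu_{V/|G|}$. Since $\Gamma\cong\Z^k$, the set of surjective homomorphisms $\Gamma\to G$ is finite and nonempty. Choose one of them, $\pi$, uniformly at random, and let $\Lambda=\ker\pi$. This is a lattice of covolume $V$. For every $M\in\mathrm{SL}_k(\R)$, the pair $(M\Gamma,\pi\circ M^{-1})$ has the same law as $(\Gamma,\pi)$. The law of $\Lambda$ is therefore $\mathrm{SL}_k(\R)$-invariant, and by uniqueness it is $\mu_V$. So \eqref{eq:siegel} applies to both $\Gamma$ and $\Lambda$.

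Define
\begin{align*}
X&=\{x\in B:\ x+\lambda\notin B\text{ for all }\lambda\in\Lambda\setminus\{0\}\},\\
T&=\{(x,y)\in T_0:\ x,\ y,\ x+y\in X\}.
\end{align*}
The Borel set $X$ meets every coset of $\Lambda$ at most once, so $T$ is carry-free for $\Lambda$.

For fixed $x\in B$, apply \eqref{eq:siegel} to $\Lambda$ and the ball $B-x$. It shows that $x\notin X$ with probability at most $v/V=1/16$. By Lemma \ref{lem:ball}, for $(x,y)\in T_0$ all three points $x$, $y$ and $x+y$ lie in $B$. Hence each fixed pair in $T_0$ fails to lie in $T$ with probability at most $3/16$. By Fubini's theorem and Markov's inequality,
\[\mathbb P\big(\vol(T)<\tfrac12\vol(T_0)\big)\leq\frac38.\]

Next let $\delta=|G|^{-1/k}$. The ball $\delta B$ has volume $v/|G|$. By \eqref{eq:siegel} applied to $\Gamma$, it contains a nonzero vector of $\Gamma$ with probability at most $1/16$.

As $3/8+1/16<1$, we can fix $\Gamma$ and $\pi$ so that $\vol(T)\geq\frac12\vol(T_0)$ and all nonzero vectors of $\Gamma$ are longer than $\delta$. By Lemma \ref{lem:ball},
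\[\rho(T)\geq\frac{\vol(T_0)}{2\cdot256\,v^2}\geq\frac{2^{-16}}{\sqrt k}\Big(\frac{\sqrt3}{2}\Big)^k,\]
and on $T$ the values of $|x-y|^2$ lie in an interval of length $W=7/k$. Theorem \ref{thm:main} with $\ell=1$ completes the proof.
\end{proof}

The density $\rho(T)$ obtained here is within a factor $O(\sqrt k)$ of the upper bound in Proposition \ref{prop:young}.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
A nontrivial corner in $\{1,\dots,N\}^2$ has $0<|d|<N$, so it remains nontrivial modulo $N$. This shows that $\rc(N)\geq\rc(\Z_N)$.

Put $\beta=\log_2(4/3)$ and $u=\sqrt{\beta\log_2N}$, and apply Theorem \ref{thm:groups} to $G=\Z_N$ with $k=\lceil2u/\beta\rceil\geq3$. Then
\[(\sqrt3/2)^k=2^{-\beta k/2}\geq2^{-u-\beta/2},\qquad N^{2/k}\leq2^{u}.\]
Since $k=O(2^u)$, we have $1+7N^{2/k}/k=O(2^u/k)$. Therefore
\[\rc(\Z_N)=\Omega\big(N^2\sqrt k\,2^{-2u}\big).\]
Finally, $2u=c\sqrt{\log_2N}$ and $\sqrt k=\Omega((\log N)^{1/4})$.
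\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
Apply Theorem \ref{thm:groups} to $G=\Z_m^n$ with $k=n$, so that $|G|^{2/k}=m^2$. The two special cases follow from $2\sqrt3>3.464$ and $9\sqrt3/2>7.794$.
\end{proof}

\subsection{Corners versus progressions}
Ellenberg and Gijswijt \cite{EG} proved that, for an odd prime $p$, the number $r_3(\F_p^n)$ is at most three times the number of tuples in $\{0,\dots,p-1\}^n$ with sum at most $(p-1)n/3$. Weighting each tuple by $z$ raised to its sum gives
\begin{equation}\label{eq:EG}
r_3(\F_p^n)\leq3\left(\frac{1+z+\dots+z^{p-1}}{z^{(p-1)/3}}\right)^n\qquad\text{for every }0<z<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
Take $z=e^{-2/p}$. Then $1-z=2e^{-1/p}\sinh(1/p)\geq\frac2pe^{-1/p}$, and so
\[\frac1p\cdot\frac{1-z^p}{(1-z)\,z^{(p-1)/3}}\leq\frac{1-e^{-2}}{2}\exp\Big(\frac23+\frac1{3p}\Big).\]
The right-hand side decreases with $p$ and equals $0.8639\ldots$ at $p=13$. By \eqref{eq:EG}, we get $r_3(\F_p^n)/p^n\leq3\cdot0.864^n$ for all $p\geq13$. On the other hand, Theorem \ref{thm:vector} gives $\rc(\F_p^n)/p^{2n}=\Omega_p(n^{-1/2}(\sqrt3/2)^n)$. The claim follows since $(\sqrt3/2)/0.864>1.0023$.
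\end{proof}

In particular, for these primes the Ellenberg--Gijswijt density bound does not extend to corners with the same base. We do not know whether the separation also holds for $p\in\{3,5,7,11\}$, or in the integers.

\subsection{Triangle removal and communication}
We close by passing the new bounds through two standard reductions. As before, $c=2\sqrt{\log_2(4/3)}$. The first reduction leads to the problem of Ruzsa and Szemer\'edi \cite{RS}.

\begin{proposition}
For every $n\geq6$ there is a graph on $n$ vertices with $\Omega(n^2\,2^{-c\sqrt{\log_2n}})$ edges in which every edge lies in exactly one triangle.
\end{proposition}

\begin{proof}
Let $N=\lfloor n/3\rfloor$ and let $A\subseteq\Z_N^2$ be a largest corner-free set. Take three copies of $\Z_N$. For each $(g,h)\in A$, place a triangle on the vertices $g$, $h$ and $g+h$ of the first, second and third copy. These triangles are edge-disjoint. Any triangle $g,h,s$ of the resulting graph gives points $(g,h)$, $(s-h,h)$ and $(g,s-g)$ of $A$. They form a corner with difference $s-g-h$, so $s=g+h$. Now add isolated vertices and use Theorem \ref{thm:integers}.
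\end{proof}

The second reduction is due to Chandra, Furst and Lipton \cite{CFL}. In the number-on-the-forehead model, three players each see two of the three inputs $x,y,z$, and they communicate by broadcasting bits.

\begin{proposition}
In this model there are deterministic protocols that decide
\begin{itemize}
\item whether $x+y+z=N$, for $x,y,z\in\{0,\dots,N\}$, with $c\sqrt{\log_2N}+O(\log\log N)$ bits;
\item whether $x+y+z=0$, for $x,y,z\in\F_2^n$, with $\frac12\log_2(4/3)\,n+O(\log n)$ bits.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $A\subseteq G^2$ is corner-free and has density $\rho$. With positive probability, $O(\rho^{-1}\log|G|)$ random translates of $A$ cover $G^2$. This gives a colouring of $G^2$ with that many corner-free colour classes.

For inputs $x,y,z\in G$, each player knows one of the points $(x,y)$, $(-y-z,y)$ and $(x,-x-z)$. These form a corner with difference $-x-y-z$, so they have the same colour exactly when $x+y+z=0$. One player announces a colour, and the other two reply with one bit each. The cost is $\log_2(1/\rho)+\log_2\log_2|G|+O(1)$.

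For the first claim, take $G=\Z_{3N+1}$, replace $z$ by $z-N$, and use Theorem \ref{thm:integers}. For the second, take $G=\F_2^n$ and use Theorem \ref{thm:vector}.
\end{proof}

The second protocol uses $(0.2075\ldots+o(1))n$ bits, compared with about $0.24n$ in \cite{CFTZ}. Unlike the protocol of \cite{LS}, ours are not explicit, since the lattice and the colouring are found by averaging.

\section*{Computational and AI assistance}
This paper was written by an AI system. The proofs use no computer search, and the numerical values in them can be checked with a pocket calculator.

\end{document}
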